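# A short proof of the Tsao–Wu theorems on extended empirical likelihood, with a correction to the coverage rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsao and Wu (2013) extended the empirical likelihood for a mean to the whole parameter space. They proved that the extension is well defined, has a chi-square limit, and agrees with the Bartlett-corrected statistic up to $O_p(n^{-3/2})$. We derive all three facts from convexity and one elementary inequality. The proof uses no Lagrange multiplier equation and no earlier result on empirical likelihood. The expansion needs four moments instead of fifteen, and no Cramér condition. We also show that their further claim of coverage error $O(n^{-2})$ is false as stated, even for normal data, and we prove the correct rate.

## 1. Results

### 1.1 Setting

Let $X,X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with mean $\theta_0$. The assumptions of Tsao and Wu [11] are:

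- **(A1)** The covariance matrix $\Sigma$ of $X$ is finite and nonsingular.
- **(A2)** $E|X|^{15}<\infty$, and $X$ satisfies Cramér's condition $\limsup_{|t|\to\infty}|Ee^{it^TX}|<1$.

Write $\bar X$ for the sample mean, and put
$$S=\frac1n\sum(X_i-\bar X)(X_i-\bar X)^T,\qquad h=n^{-1/2}.$$
As in [11], we work with samples whose convex hull is nondegenerate, that is, with $S$ nonsingular. Under (A1) this has probability tending to one. On other samples the statistics may be defined arbitrarily.

Call $p\in(0,\infty)^n$ *feasible for* $\theta$ if $\sum p_i=n$ and $\sum p_iX_i=n\theta$. Owen's empirical log-likelihood ratio [8] is
$$l(\theta)=\inf\Big\{-2\sum\log p_i:\ p\text{ feasible for }\theta\Big\}.$$
It is finite exactly on $\Theta_n$, the interior of the convex hull of the sample.

For constants $\kappa_n,\delta_n>0$, define the expansion factor and the *composite similarity mapping* by
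$$\gamma(t)=1+\kappa_nt^{\delta_n},\qquad M(\theta)=\bar X+\gamma(l(\theta))(\theta-\bar X)\quad(\theta\in\Theta_n).$$
The extended empirical log-likelihood ratio is $l^*=l\circ M^{-1}$. This covers the whole family (3.10) of [11], whose two main members are:

- the *first order* version, with $\kappa_n=1/(2n)$ and $\delta_n=1$;
- the *second order* version, with $\kappa_n=b/(2n)$ and $\delta_n=O(n^{-1/2})$.

Here $b$ is the Bartlett constant [5, 6]. With $Y=\Sigma^{-1/2}(X-\theta_0)$,
$$b=\frac1d\Big(\frac12E|Y|^4-\frac13\sum_{j,k,m}(EY_jY_kY_m)^2\Big).$$
It is positive, because Bessel's inequality gives $\sum_m(EY_jY_kY_m)^2\le E(Y_jY_k)^2$.

### 1.2 The main theorem

**Theorem 1.**

**(a)** The map $M$ is a bijection from $\Theta_n$ onto $\mathbb R^d$. Its only fixed point is $\bar X$, and it is a similarity on each contour of $l$.

**(b)** Assume (A1). If $\kappa_n\to0$ and $\delta_n$ is bounded, then $l^*(\theta_0)\to\chi^2_d$ in distribution.

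**(c)** If in addition $E|X|^4<\infty$ and $\kappa_n=O(1/n)$, then
$$l^*(\theta_0)=l(\theta_0)\big[1-2\kappa_n\,l(\theta_0)^{\delta_n}+O_p(n^{-3/2})\big].\tag{1}$$
In particular, the bracket is $1-l(\theta_0)/n+O_p(n^{-3/2})$ for the first order version, and $1-b/n+O_p(n^{-3/2})$ for the second order version.

Parts (a) and (b) are Theorems 3.1 and 3.2 of [11]. Part (c) contains the expansion (3.12) of their Theorem 3.3, and their Corollary 3.1, both of which assume (A2).

The only remaining assertion of their three theorems is (3.13), which says that the second order version has coverage error $O(n^{-2})$. That assertion is false. Section 3 disproves it and gives the sharp replacement.

### 1.3 Earlier proofs and what is new

The proof in [11] imports Owen's chi-square theorem, the Lagrange representation of $l$, a rate for the multiplier, and stochastic expansions of both the multiplier and $l$. It then estimates $M^{-1}(\theta_0)-\theta_0$ and applies Taylor's formula to the random function $l$. The extensions [12, 13] follow the same scheme, and I know of no other proof.

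The proof below needs none of these inputs. Explicit weights trap $l$ between two expressions that agree to third order. Convexity then turns this estimate of values into an estimate of slopes, so $l$ is never differentiated. The only limit theorems used are the law of large numbers and the central limit theorem.

The ingredients have precedents. The weights are those of Euclidean likelihood [9], also used in Namkoong's weight-space approach [7]. The lower bound is weak duality, and bounding slopes by chords is classical. Peng and Schick [10] obtain deterministic quadratic approximations to $l$ by estimating the multiplier. What is new is the resulting proof of Theorem 1, the weaker hypotheses in (c), and the correction in Section 3.

## 2. Proof of Theorem 1

### Part (a)

The function $l$ is convex, because $-2\sum\log p_i$ is convex and the constraints are linear in $(p,\theta)$. Hence $l$ is continuous on $\Theta_n$.

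For $c\ge 0$, the set $\{p\ge0:\sum p_i=n,\ \prod p_i\ge e^{-c/2}\}$ is compact and consists of positive vectors. So the infimum defining $l$ is attained, and $\{l\le c\}$ is a compact subset of $\Theta_n$. Thus $l\to\infty$ at the boundary of $\Theta_n$. By the AM–GM inequality, $l\ge0$, with equality exactly at $\bar X$.

Consequently, for each unit vector $u$, the function $r\mapsto l(\bar X+ru)$ increases continuously from $0$ to $\infty$ as the ray crosses $\Theta_n$. On this ray $M$ acts by
$$r\mapsto r\,\gamma(l(\bar X+ru)),$$
which increases strictly and continuously from $0$ to $\infty$. So $M$ is a bijection, ray by ray. The factor $\gamma(l(\theta))$ exceeds $1$ unless $\theta=\bar X$, and it is constant on each contour. This gives the other two claims. ∎

### The inequality

For $v\in\mathbb R^d$ put
$$g(s)=l(\bar X+sv),\qquad y_i=v^TS^{-1}(X_i-\bar X),\qquad A_k=\sum_i y_i^k .$$
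By the definition of $S$,
$$\sum y_i=0,\qquad \sum y_i(X_i-\bar X)=nv,\qquad A_2=nv^TS^{-1}v.\tag{2}$$

**Lemma 1.** If $|s|\max|y_i|\le\frac12$, then
$$\big|g(s)-s^2A_2+\tfrac23s^3A_3\big|\le s^4A_4 .$$

*Proof.* Replacing $v$ by $sv$, we may take $s=1$. By (2), the weights $1+y_i$ are feasible for $\bar X+v$, which gives an upper bound on $g(1)$.

Every feasible $p$ satisfies $\sum p_iy_i=nv^TS^{-1}v=A_2$. So $\log x\le x-1$ gives
$$\sum\log\big(p_i(1-y_i)\big)\le\sum\big(p_i(1-y_i)-1\big)=-A_2 .$$
Therefore
$$2A_2+2\sum\log(1-y_i)\ \le\ g(1)\ \le\ -2\sum\log(1+y_i).$$
Expand the logarithms. Both sides equal $A_2-\frac23A_3$ up to an error of at most $2\sum_i\sum_{k\ge4}|y_i|^k/k\le A_4$. ∎

### Part (b)

Take $v=\theta_0-\bar X$. Then $l(\theta_0)=g(1)$, and the definition of $l^*$ reads
$$l^*(\theta_0)=g(s_*),\qquad s_*=1/\gamma(l^*(\theta_0))\in(0,1].\tag{3}$$

By the law of large numbers and the central limit theorem, $S\to\Sigma$ in probability, $v=O_p(h)$, and $A_2\to\chi^2_d$ in distribution. A finite second moment gives $nP(|X|>\varepsilon\sqrt n)\to0$ for every $\varepsilon>0$. Hence $\max|X_i|=o_p(\sqrt n)$, and so $\max|y_i|=o_p(1)$.

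Since $|A_k|\le A_2\max|y_i|^{k-2}$ for $k=3,4$, Lemma 1 gives
$$\sup_{0\le s\le1}|g(s)-s^2A_2|=o_p(1).\tag{4}$$
By (3) and (4), $l^*(\theta_0)=s_*^2A_2+o_p(1)=O_p(1)$. As $\kappa_n\to0$ and $\delta_n$ is bounded, it follows that $s_*\to1$ in probability. Thus $l^*(\theta_0)=A_2+o_p(1)$. ∎

### Part (c)

**Lemma 2.** Fix $K$, and suppose that $A_2\le K$ and $A_4\le Kh^2$. Then, for $n\ge n_0(K)$,
$$|g(s)-s^2g(1)|\le C_K\,(1-s)\,h\qquad(1-h\le s\le1).$$

*Proof.* We have $\max|y_i|\le (Kh^2)^{1/4}$ and $|A_3|\le(A_2A_4)^{1/2}\le Kh$. For large $n$, Lemma 1 gives
$$g(s)=s^2A_2-\tfrac23s^3A_3+O(h^2)\quad\text{on }[0,2].$$
So the chords of $g$ over $[1-h,1]$ and $[1,1+h]$ both have slope $2A_2+O(h)=2g(1)+O(h)$. By convexity, the slope over $[s,1]$ lies between these two. Hence
$$g(1)-g(s)=(1-s)\big(2g(1)+O(h)\big)=(1-s^2)g(1)+O\big((1-s)h\big).\qquad∎$$

Again take $v=\theta_0-\bar X$. Then $A_2=O_p(1)$, and the fourth moment assumption gives
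$$A_4\le|S^{-1}v|^4\sum|X_i-\bar X|^4=O_p(h^2).$$
Also $1-s_*=O_p(h^2)$, since $\kappa_n=O(1/n)$. For large $K$ and $n$, Lemma 2 therefore applies at $s=s_*$ with probability as close to one as we wish. Thus
$$l^*(\theta_0)=s_*^2\,l(\theta_0)+O_p(h^3),\qquad s_*^2=1-2\kappa_n\,l^*(\theta_0)^{\delta_n}+O_p(h^4).$$

By (4), $l(\theta_0)\to\chi^2_d$ in distribution, so $l(\theta_0)$ and its reciprocal are $O_p(1)$. It follows that $l^*(\theta_0)/l(\theta_0)=1+O_p(h^2)$. We may therefore replace $l^*(\theta_0)$ by $l(\theta_0)$ in the formula for $s_*^2$, which proves (1).

Finally, if $\delta_n=O(h)$, then $l(\theta_0)^{\delta_n}=1+O_p(h)$. This gives the statement for the second order version and completes the proof of Theorem 1. ∎

## 3. The coverage claim

Fix $c>0$, and let $F$ and $f$ be the distribution function and density of $\chi^2_d$. Under (A1) and (A2), Tsao and Wu take as input the Bartlett expansion of DiCiccio, Hall and Romano [5]. We use it in the form
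$$P\{(1-b/n)\,l(\theta_0)\le t\}=F(t)+O(n^{-2}),\quad\text{uniformly for }t\text{ near }c.\tag{B}$$

They conclude that the second order version satisfies $P\{l^*(\theta_0)\le c\}=F(c)+O(n^{-2})$. The deduction rests on their (2.9), which says that an $O_p(n^{-3/2})$ perturbation of the factor $1-b/n$ leaves (B) intact. This fails in general. The deterministic perturbation $n^{-3/2}$ already changes the probability by order $n^{-3/2}$. The exponent $\delta_n$ introduces a perturbation of just this kind.

**Theorem 2.** Consider the second order version.

**(a)** Let $X\sim N(0,1)$ and $c\ne1$. The values of $P\{l^*(\theta_0)\le c\}$ for $\delta_n=2n^{-1/2}$ and for $\delta_n=n^{-1/2}$ differ by
$$\big(b\,c f(c)\log c+o(1)\big)\,n^{-3/2}.$$
Both choices satisfy the hypotheses of [11, Theorem 3.3], so its assertion (3.13) is false.

**(b)** Under (A1), (A2) and (B), every choice $\delta_n=O(n^{-1/2})$ gives
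$$P\{l^*(\theta_0)\le c\}=F(c)+O(n^{-3/2}).$$
By (a), this rate cannot be improved under these hypotheses.

Both proofs use the fact, noted in [11, §4.2], that the extended confidence region is a dilate of the ordinary one. With $v=\theta_0-\bar X$,
$$l^*(\theta_0)\le c\iff g(1/\gamma(c))\le c.\tag{5}$$
Indeed, $g$ is nondecreasing on $[0,\infty)$. If $l^*(\theta_0)\le c$, then $1/\gamma(c)\le s_*$ by (3), so $g(1/\gamma(c))\le g(s_*)\le c$. Otherwise $1/\gamma(c)\ge s_*$, so $g(1/\gamma(c))\ge g(s_*)>c$.

*Proof of (a).* Write $\{z:l(\bar X+hz)\le c\}=[-R_-,R_+]$. This interval depends only on the residuals $X_i-\bar X$, so it is independent of $\sqrt n\,\bar X\sim N(0,1)$.

Lemma 1 with $v=hz$ shows that $l(\bar X+hz)\to z^2$ in probability for each fixed $z$. Hence $R_\pm\to\sqrt c$ in probability.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. By (5), the coverage probability is exactly $\pi_n(\gamma(c))$, where
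$$\pi_n(a)=E\big[\Phi(aR_+)+\Phi(aR_-)\big]-1 .$$
If $1\le a_n\to1$, bounded convergence gives
$$\pi_n'(a_n)=E\big[R_+\varphi(a_nR_+)+R_-\varphi(a_nR_-)\big]\to2\sqrt c\,\varphi(\sqrt c)=2cf(c).$$
The two values of $\gamma(c)$ differ by $\frac b{2n}(c^{2h}-c^h)\sim\frac b2h^3\log c$. The mean value theorem finishes the proof. ∎

*Proof of (b).* We use a standard consequence of the Marcinkiewicz–Zygmund and Markov inequalities. An i.i.d. average with finite $r$th moment, $r\ge2$, deviates from its mean by a fixed positive amount with probability $O(n^{-r/2})$.

Apply this with $r=3$ to $X$, $XX^T$ and $|X|^4$. Outside an event of probability $O(h^3)$, both $\|S^{-1}\|$ and $n^{-1}\sum|X_i-\bar X|^4$ are bounded by constants, and so $A_4\le Kh^2A_2^2$ for a constant $K$. Work outside this event, with $n$ large, and put $s=1/\gamma(c)=1-O(h^2)$.

If $A_2\le4c$, Lemma 2 gives $g(s)=s^2g(1)+O(h^3)$.

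If $A_2>4c$, put $s_0=(2c/A_2)^{1/2}<s$. Then $s_0^4A_4=O(h^2)$ and $s_0^3A_3=O(h)$. Lemma 1 gives $g(1)\ge g(s)\ge g(s_0)=2c+O(h)$.

In both cases, for a constant $C$,
$$g(1)\le c/s^2-Ch^3\ \Longrightarrow\ g(s)\le c\ \Longrightarrow\ g(1)\le c/s^2+Ch^3 .$$
Since $g(1)=l(\theta_0)$ and $(1-b/n)\,c/s^2=c+O(h^3)$, the result follows from (5) and (B). ∎

The rate $n^{-2}$ can be restored by taking a smaller exponent. The next result identifies exactly which exponents work. It assumes more regularity than (A2), and I do not claim it under (A2) alone. Nothing above depends on it.

**Theorem 3.** Assume (A1), (B) and $E|X|^{30}<\infty$. Assume also that the vector of all monomials in $X$ of degrees $1$ to $5$ satisfies Cramér's condition. If $\kappa_n=O(1/n)$ and $\delta_n$ is bounded, then
$$P\{l^*(\theta_0)\le c\}=F(c)+cf(c)\big(2\kappa_nc^{\delta_n}-b/n\big)+O(n^{-2}).$$
In particular, the second order version has coverage error $O(n^{-2})$ if and only if $c=1$ or $\delta_n=O(1/n)$.

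The condition on monomials holds, for example, when $X$ has a density that is positive on some ball [2]. Theorem 3 shows that the choice $\delta_n=n^{-1/2}$ made in [11] should be replaced by, say, $\delta_n=1/n$.

## Appendix. Proof of Theorem 3

We use the following form of the Edgeworth theorem [3, Theorem 20.1 and its corollaries].

> Let $U_i$ be i.i.d. vectors with mean zero, identity covariance and finite sixth moment, satisfying Cramér's condition. Then
> $$P(\sqrt n\,\bar U\in B)=\int_Be_h+o(h^4),\qquad e_h=\Big(1+\sum_{j=1}^4h^jq_j\Big)\varphi .$$
> Here $\varphi$ is the standard Gaussian density, and $q_j$ is a polynomial with the parity of $j$. The estimate is uniform over any class of Borel sets $B$ for which the $\eta$-neighbourhood of $\partial B$ has Gaussian measure $O(\eta)$ uniformly.

The use of parity below follows the idea of [1, 4].

By affine invariance, take $\theta_0=0$ and $\Sigma=I$, so that $g(s)=l(\bar X-s\bar X)$. Orthonormalize the centred monomials of degrees $1$ to $5$, starting with the coordinates of $X$. The resulting vector $U=(X,V)$ satisfies the hypotheses just stated. Every sample moment of degree at most $5$ is an affine function of $\bar U$.

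For a small fixed $\varepsilon>0$, let
$$\mathcal E=\Big\{|\bar U|\le\varepsilon,\ \ n^{-1}\sum|X_i|^6\le E|X|^6+1\Big\}.$$
The deviation bound from the proof of Theorem 2(b), with $r=4$, gives $P(\mathcal E^c)=O(h^4)$.

**Step 1: a finer version of Lemma 1.** We claim that there is a fixed smooth matrix function $\Gamma$, with $\Gamma(0,0)=I$, such that
$$l(\bar X+v)=n\,v^T\Gamma(v,\bar U)\,v+O(h^4)\tag{6}$$
uniformly on $\mathcal E$ and for $|v|\le4\sqrt c\,h$.

Put $x_i=(1,X_i-\bar X)$, and now let $y_i=a^Tx_i$ with $a\in\mathbb R^{d+1}$. The positive weights $1+y_i+y_i^2$ are feasible for $\bar X+v$ exactly when
$$n^{-1}\sum(y_i+y_i^2)\,x_i=(0,v).\tag{7}$$
The left side is a polynomial in $(a,\bar U)$. It vanishes at $a=0$, where its $a$-derivative is $\operatorname{diag}(1,S)$. The implicit function theorem gives a smooth solution
$$a(v,\bar U)=(0,S^{-1}v)+O(|v|^2).$$
For this solution $\sum y_i^6=O(h^4)$, so $\max|y_i|\to0$.

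The sum $\sum p_i(1-y_i)$ has the same value for all feasible $p$. Our weights show that this value is $\sum(1-y_i^3)$. As in Lemma 1,
$$2\sum\big(y_i^3+\log(1-y_i)\big)\le l(\bar X+v)\le-2\sum\log\frac{1-y_i^3}{1-y_i}.$$
By (7), $\sum y_i=-\sum y_i^2$. So both sides equal
$$\sum\big(y_i^2+\tfrac43y_i^3-\tfrac12y_i^4-\tfrac25y_i^5\big)+O(h^4).$$
This sum is $n$ times a polynomial in $(a,\bar U)$ whose lowest-order part in $a$ is $a^T\operatorname{diag}(1,S)\,a$. Substituting $a(v,\bar U)$ proves (6).

**Step 2: the event in polar coordinates.** Write $\sqrt n\,\bar U=(ru,w)$, where $r\ge0$ and $u$ is a unit vector in $\mathbb R^d$. Put $R=2\sqrt c$, and let $s$ be near $1$. On $\mathcal E\cap\{r\le R\}$, equation (6) gives $g(s)=H(r,u,hw,h,s)+O(h^4)$, where
$$H(r,u,\xi,h,s)=s^2r^2\,u^T\Gamma\big(-shru,(hru,\xi)\big)\,u .$$

Regard $h$ as a real variable of either sign. For $(\xi,h,s,t)$ near $(0,0,1,c)$, the $r$-derivative of $\sqrt H$ is close to $1$ on $[0,R]$. So on this interval $H\le t$ is equivalent to $r\le\rho(u,\xi,h,s,t)$, for a smooth function $\rho$ with values close to $\sqrt c$. The formula for $H$ shows that
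$$\rho(-u,\xi,-h,s,t)=\rho(u,\xi,h,s,t),\qquad\rho(u,0,0,s,t)=\sqrt t/s.\tag{8}$$

Extend $\rho$ to all $\xi$ by substituting $\chi(\xi)\xi$ for $\xi$. Here $\chi$ is a smooth cutoff, equal to $1$ for $|\xi|\le\varepsilon$ and to $0$ for $|\xi|\ge2\varepsilon$. This preserves (8), changes nothing on $\mathcal E$, and makes each derivative of $\rho$ bounded. Define
$$B_t=\{(ru,w):r\le\rho(u,hw,h,s,t)\}.$$

On $\mathcal E\cap\{r>R\}$, monotonicity along rays and (6) give $g(s)\ge l(\bar X-shRu)>2c$. Hence, throughout $\mathcal E$ and for a constant $C$,
$$\sqrt n\,\bar U\in B_{t-Ch^4}\ \Longrightarrow\ g(s)\le t\ \Longrightarrow\ \sqrt n\,\bar U\in B_{t+Ch^4}.\tag{9}$$

**Step 3: parity.** The function $\rho$ is uniformly Lipschitz and bounded away from zero. So the $\eta$-neighbourhood of $\partial B_t$ lies in $\{|r-\rho|\le C'\eta\}$, and the Edgeworth theorem applies uniformly to the sets $B_t$. Its main term is
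$$\Psi(h,s,t)=\int\!\!\int\!\!\int_0^{\rho(u,hw,h,s,t)}e_h(ru,w)\,r^{d-1}\,dr\,du\,dw,$$
where $du$ is surface measure (counting measure if $d=1$).

The Gaussian factor justifies differentiation under the integral, so $\Psi$ is smooth. By (8), $\Psi(0,s,t)=F(t/s^2)$. Substitute $(u,w)\mapsto(-u,-w)$, and use (8) together with $e_{-h}(-x)=e_h(x)$. This shows that $\Psi$ is even in $h$. Therefore
$$\Psi(h,s,t)=F(t/s^2)+h^2\beta(s,t)+O(h^4)$$
with $\beta$ smooth.

For deterministic $s=1+O(h^2)$ and $t=c+O(h^2)$, (9) now gives
$$P\{g(s)\le t\}=F(t/s^2)+\beta(1,c)/n+O(n^{-2}).$$
Taking $s=1$ and $t=c/(1-b/n)$, and comparing with (B), gives $\beta(1,c)=-b\,cf(c)$. Taking $s=1/\gamma(c)$ and $t=c$, and using (5), gives the expansion in Theorem 3.

For the second order version, the error term is $b\,cf(c)(c^{\delta_n}-1)/n+O(n^{-2})$. This proves the last assertion. ∎
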